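\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oep}[thm]{Other eigenvalue problems}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Stek}{\operatorname{Stek}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hm}{\widehat{M}}
\newcommand{\bs}{\backslash}

\begin{document}

\title[The torus action method for Robin and Steklov spectra]{A short proof of the torus action theorem for Robin and Steklov spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gordon, Herbrich and Webb showed that the torus action method yields manifolds that are Steklov isospectral at every frequency and Robin isospectral for every parameter. We give a short, self-contained proof that compares the two manifolds one finite-dimensional eigenspace at a time. It uses no min-max principle, no Fourier expansion in a function space, and no earlier isospectrality theorem. It applies equally to all frequencies and to bounded boundary densities of arbitrary sign. We also show that the hypothesis on boundary volume in their theorem is redundant.
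\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Isospectral manifolds mark the limits of what a spectrum can reveal about geometry. For the Laplacian, most known examples come from Sunada's method \cite{Sun} or from the torus action method of Gordon and Schueth \cite{Gor94,Gor01,Sch01a,Sch01b}. Gordon, Herbrich and Webb \cite{GHW} carried both methods over to the Steklov and Robin problems. Their torus action theorem is the source of the Steklov isospectral metrics on balls, and it has the more involved proof of the two. The purpose of this note is to make it as elementary as Sunada's theorem.

\subsection{Steklov eigenvalue problems}
Let $(M,g)$ be a compact Riemannian manifold with smooth boundary, let $\Delta=-\operatorname{div}\operatorname{grad}$, and let $\rho\in L^\infty(\partial M)$ be real-valued. For $\alpha,\sigma\in\R$, consider the problem
\begin{equation}\label{eq.problem}
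\Delta u=\alpha u\ \text{ in the interior of }M,\qquad
\partial_\nu u=\sigma\rho u\ \text{ on }\partial M,
\end{equation}
where $\nu$ is the outward unit normal. Since $\rho$ need not be smooth, solutions are understood in the usual weak sense. That is, we set
\begin{equation}\label{eq.form}
q(u,v)=\int_M\langle du,dv\rangle\,dvol_M-\alpha\int_M u\bar v\,dvol_M
-\sigma\int_{\partial M}\rho\,u\bar v\,dvol_{\partial M},
\end{equation}
and the space of solutions is
\[
E=E_{\alpha,\sigma}(M,g,\rho)=\{u\in H^1(M): q(u,v)=0\text{ for all }v\in H^1(M)\}.
\]
We use complex-valued functions and Hermitian inner products; this does not affect multiplicities. The \emph{Steklov spectrum} $\Stek_\alpha(M,g,\rho)$ at frequency $\alpha$ lists each $\sigma$ with multiplicity $\dim E_{\alpha,\sigma}$. One customarily assumes that $\alpha$ is not a Dirichlet eigenvalue, so that the Dirichlet-to-Neumann operator is defined, but we will not need to.

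The proof of the torus action theorem in \cite{GHW} follows Schueth's argument for the Laplacian \cite[Theorem 1.4]{Sch01b}. It splits $H^1(M)$ and $L^2(\partial M)$ into Hilbert sums indexed by subtori, and quotes Schueth's norm identities on the summands. It then assembles two operators compatible with the boundary trace, and concludes by a min-max formula. We know of no other proof in the Steklov setting. See \cite[Section 9.3]{CGGS} for a survey of the theorem and its applications. Our references to \cite{GHW} are to the 2018 arXiv version.

Here we decompose only the finite-dimensional space $E$. The proof rests on three observations:
\begin{itemize}
\item an invariant function is a solution as soon as it passes the invariant tests in the definition of $E$;
\item the maps in the torus action theorem preserve $q$ on the functions invariant under a subtorus of codimension one;
\item $E$ is a sum of weight spaces, each fixed by such a subtorus.
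\end{itemize}
The maps belonging to different subtori never have to be combined into an operator on a function space. Nor do the eigenvalues have to be ordered or characterized variationally, which is why the size of $\alpha$ and the sign of $\rho$ play no role (compare Remark~\ref{rem.minmax}).

The ingredients have a history. Sorting the characters of a torus by the subtori they annihilate is Gordon's idea \cite{Gor94}, and the second observation is the computation behind the norm identities of \cite{Sch01b} and \cite{GHW}. The first is a linear case of Palais's principle of symmetric criticality \cite{Pal}. Working with one eigenspace at a time is standard for Sunada's method, as in \cite{Pes} and \cite[Section 2]{GHW}. Our contribution is to show that these ingredients alone prove the Steklov theorem, and to remove one of its hypotheses.

\subsection{Robin eigenvalue problems}
If we fix $\sigma$ instead of $\alpha$, then $E_{\alpha,\sigma}$ is the $\alpha$-eigenspace of the Laplacian with Robin condition $\partial_\nu u=\sigma\rho u$; see \cite{AM} for this duality. The case $\sigma=0$ is the Neumann problem. As we compare $\dim E_{\alpha,\sigma}$ for every pair $(\alpha,\sigma)$, each theorem below gives Robin and Neumann isospectrality as well. This includes the multiplicities of those Robin eigenvalues that happen also to be Dirichlet eigenvalues.

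\bigskip
Section~\ref{sec.sunada} contains the one lemma that we need and, for completeness, the Sunada theorem of \cite{GHW}. The torus action theorem is proved in Section~\ref{sec.torus}. In Section~\ref{sec.examples} we check its hypotheses for metrics on balls.

\section{The Sunada method}\label{sec.sunada}

\noindent We write $V^\Gamma$ for the vectors in $V$ fixed by a group $\Gamma$. The following lemma serves for both methods.

\begin{lem}\label{lem.test}
The space $E$ is finite-dimensional. If a group $\Gamma$ acts on $M$ by isometries preserving $\rho$, then $\Gamma$ preserves $E$, and
\[
E^\Gamma=\{u\in H^1(M)^\Gamma: q(u,v)=0\text{ for all }v\in H^1(M)^\Gamma\}.
\]
\end{lem}

\begin{proof}
The inclusion $i:H^1(M)\to L^2(M)$ and the trace $\Tr:H^1(M)\to L^2(\partial M)$ are compact. By \eqref{eq.form}, we have $q(u,v)=(Au,v)_{H^1}$, where
\[
A=I-(1+\alpha)\,i^*i-\sigma\Tr^*\rho\Tr .
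\]
Thus $E=\ker A$ is the kernel of a compact perturbation of the identity, and has finite dimension.

The group $\Gamma$ preserves both $q$ and the $H^1$ inner product, so it commutes with $A$ and preserves $E$. If $u$ is invariant, then so is $Au$. If moreover $q(u,v)=0$ for all invariant $v$, the choice $v=Au$ gives $\|Au\|_{H^1}^2=0$, so $u\in E^\Gamma$. The other inclusion is obvious.
\end{proof}

\begin{defn}
Subgroups $H$ and $H'$ of a finite group $G$ are \emph{almost conjugate} if $|C\cap H|=|C\cap H'|$ for every conjugacy class $C$ of $G$.
\end{defn}

\begin{thm}[{\cite[Theorem 3]{GHW}}]\label{thm.sunada}
Suppose that a finite group $G$ acts on $(M,g)$ by isometries preserving $\rho$, and that $H$ and $H'$ are almost conjugate subgroups acting freely. Give the quotients the induced metrics and densities. Then, for every $\alpha\in\R$,
\[
\Stek_\alpha(H\bs M,g,\rho)=\Stek_\alpha(H'\bs M,g,\rho).
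\]
\end{thm}

After Lemma~\ref{lem.test}, this is Sunada's trace argument \cite{Sun}, for which we claim no novelty.

\begin{proof}
Pullback identifies $H^1(H\bs M)$ with $H^1(M)^H$ and multiplies the form \eqref{eq.form} by $|H|$. By Lemma~\ref{lem.test}, it identifies $E_{\alpha,\sigma}(H\bs M,g,\rho)$ with $E^H$. Averaging over $H$ projects $E$ onto $E^H$, so
\[
\dim E^H=\frac1{|H|}\sum_{h\in H}\operatorname{trace}(h|_E).
\]
The summand is a class function on $G$. Hence the right side is the same for $H'$.
\end{proof}

\section{The torus action method}\label{sec.torus}

\noindent Let a torus $T$ of positive dimension act effectively and isometrically on a compact, connected Riemannian manifold $M$. Denote by $\hm$ the open set of points with trivial stabilizer. For a subtorus $W\subset T$, give $W\bs\hm$ the metric for which the projection $\pi:\hm\to W\bs\hm$ is a Riemannian submersion. When $T$ is a circle, the trivial group counts as its subtorus of codimension one.

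\begin{thm}[{\cite[Theorem 9]{GHW}}]\label{thm.torus}
Let $(M,g)$ and $(M',g')$ be compact, connected Riemannian manifolds with boundary, carrying effective isometric actions of $T$ and $T$-invariant densities $\rho\in L^\infty(\partial M)$ and $\rho'\in L^\infty(\partial M')$. Assume that to every subtorus $W$ of codimension one there corresponds a $T$-equivariant diffeomorphism $F_W:M\to M'$ with the following properties:
\begin{enumerate}
\item[(i)] $F_W^*dvol_{M'}=dvol_M$;
\item[(ii)] $F_W^*dvol_{\partial M'}=dvol_{\partial M}$;
\item[(iii)] $F_W^*\rho'=\rho$;
\item[(iv)] the induced map $\overline F_W:W\bs\hm\to W\bs\widehat{M'}$ is an isometry.
\end{enumerate}
Then, for every $\alpha\in\R$,
\[
\Stek_\alpha(M,g,\rho)=\Stek_\alpha(M',g',\rho').
\]
The Dirichlet spectra of the two manifolds also coincide.
\end{thm}

Before the proof, we restate (iv) in terms of covectors. Call a covector \emph{$W$-horizontal} if it vanishes on the tangent space to the $W$-orbit. By the definition of the quotient metric, $\pi^*$ maps each cotangent space of $W\bs\hm$ isometrically onto the $W$-horizontal covectors at a point above it. The same holds for the projection $\pi'$ of $\widehat{M'}$, and $\pi'\circ F_W=\overline F_W\circ\pi$. So (iv) says exactly that, for every $p\in\hm$,
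\begin{equation}\label{eq.cov}
\langle F_W^*\xi,F_W^*\eta\rangle_g=\langle\xi,\eta\rangle_{g'}
\quad\text{for all $W$-horizontal }\xi,\eta\in T^*_{F_W(p)}M'.
\end{equation}

We also recall why almost every $p$ lies in $\hm$. A nontrivial stabilizer is a closed subgroup of $T$, so it contains an element $t\neq1$ of finite order. There are only countably many such $t$. Each is a nontrivial isometry of the connected interior of $M$, so the components of its fixed point set there are submanifolds of positive codimension \cite[Chapter II, Theorem 5.1]{Kob}. Thus each fixes only a null set.

\begin{proof}[Proof of Theorem~\ref{thm.torus}]
Fix $\alpha$ and $\sigma$, and let $q,q'$ and $E,E'$ be the forms and solution spaces on $M,M'$. We must show that $\dim E=\dim E'$.

Let $W$ be a subtorus of codimension one. Since $F_W$ is an equivariant diffeomorphism of compact manifolds, $F_W^*$ is a $T$-equivariant bijection from $H^1(M')^W$ to $H^1(M)^W$. If $u,v\in H^1(M')^W$, then $du$ and $dv$ are $W$-horizontal almost everywhere, so \eqref{eq.cov} gives $\langle dF_W^*u,dF_W^*v\rangle_g=\langle du,dv\rangle_{g'}\circ F_W$ almost everywhere. Changing variables in \eqref{eq.form} by means of (i)--(iii), we obtain
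\[
q(F_W^*u,F_W^*v)=q'(u,v)\qquad\text{for all }u,v\in H^1(M')^W.
\]
By Lemma~\ref{lem.test}, $F_W^*$ therefore restricts to a $T$-equivariant isomorphism
\begin{equation}\label{eq.iso}
(E')^W\longrightarrow E^W.
\end{equation}

As a finite-dimensional representation of a torus, $E$ is the direct sum of its weight spaces
\[
E_\chi=\{u\in E: u\circ t=\chi(t)u\text{ for all }t\in T\},
\]
where $\chi$ runs over the characters of $T$, and likewise for $E'$. Every $\chi$ is trivial on some subtorus $W$ of codimension one: take the identity component of $\ker\chi$ if $\chi\ne1$, and any $W$ if $\chi=1$. For this $W$ we have $E_\chi\subset E^W$ and $E'_\chi\subset(E')^W$, so \eqref{eq.iso} maps $E'_\chi$ isomorphically onto $E_\chi$. Summing over $\chi$ gives $\dim E=\dim E'$.

For the Dirichlet spectrum, replace $H^1$ by $H^1_0$ here and in Lemma~\ref{lem.test}.
\end{proof}

Hypothesis (ii) has no counterpart in Schueth's theorem for the Laplacian. It is derived from (i) and (iv) in \cite[Proposition 10]{GHW}, by an argument credited there to Schueth, under the assumptions that the manifolds are orientable and that $\hm\cap\partial M$ is dense in $\partial M$. Applying \eqref{eq.cov} to the distance from the boundary shortens that argument and dispenses with both assumptions.

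\begin{prop}\label{prop.boundary}
In Theorem~\ref{thm.torus}, hypothesis \textup{(ii)} follows from \textup{(i)} and \textup{(iv)}.
\end{prop}

\begin{proof}
The function $r'=\operatorname{dist}(\cdot,\partial M')$ is $T$-invariant, and near $\partial M'$ it is smooth with $|dr'|=1$. Put $r=r'\circ F_W$. Then $r$ vanishes on $\partial M$. By \eqref{eq.cov}, $|dr|=1$ almost everywhere near $\partial M$, hence on $\partial M$ by continuity. So at boundary points the volume densities factor as
\[
dvol_M=|dr\wedge dvol_{\partial M}|,\qquad dvol_{M'}=|dr'\wedge dvol_{\partial M'}|,
\]
where we represent the boundary densities locally by forms. Since $F_W^*dr'=dr$, (i) gives (ii).
\end{proof}

\begin{remark}\label{rem.minmax}
Avoiding min-max does more than save a step. The formula used in \cite[Section 3]{GHW} applies min-max to the quotient
\[
\frac{\int_M(|du|^2-\alpha|u|^2)\,dvol_M}{\int_{\partial M}\rho|u|^2\,dvol_{\partial M}}
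\]
on the functions in $H^1(M)$ with $\int_{\partial M}\rho u\,dvol_{\partial M}=0$. This is the usual formula when $\alpha=0$ and $\rho\geq0$, but it needs modification in general. For example, let $\rho\equiv1$ and let $\alpha$ exceed the first Dirichlet eigenvalue, with eigenfunction $\varphi$. If $w$ has nonzero boundary values of mean zero, the quotient of $\varphi+\varepsilon w$ tends to $-\infty$ as $\varepsilon\to0$. If $\rho$ changes sign, the denominator is indefinite. The argument of \cite{GHW} can be repaired, since the operator built there preserves $q$. In the proof above, these cases need no separate treatment.
\end{remark}

\begin{oep}
Lemma~\ref{lem.test} and its proof remain valid when $H^1(M)$ is replaced throughout by a closed $\Gamma$-invariant subspace. One may take the functions whose trace vanishes almost everywhere on an invariant measurable set $D\subset\partial M$. Hence Theorem~\ref{thm.sunada} extends to the mixed problems with a Dirichlet condition on $D$. So does Theorem~\ref{thm.torus}, provided that every $F_W$ carries $D$ onto the corresponding set $D'\subset\partial M'$. Neumann conditions, as in the sloshing problem, are imposed by letting $\rho$ vanish.
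\end{oep}

\section{Examples}\label{sec.examples}

\noindent The form \eqref{eq.cov} of hypothesis (iv) can be checked without constructing any quotient. We illustrate this with Gordon's metrics on balls \cite{Gor01}, described by one-forms as in \cite{Sch01b}.

Let $B$ be the closed unit ball in $\R^m\times\C^2$, with points $(x,z)$. The torus $T=S^1\times S^1$ acts by rotating $z_1$ and $z_2$. For $Z$ in its Lie algebra $\R^2$, let $Z^\#$ be the induced vector field. A linear map $j:\R^2\to\mathfrak{so}(m)$ defines an $\R^2$-valued one-form $\lambda$, an endomorphism $N$ of the tangent bundle, and a $T$-invariant metric $g_j$ by
\[
\langle\lambda,Z\rangle=\langle j(Z)x,dx\rangle,\qquad NY=\lambda(Y)^\#,\qquad g_j(Y,Y)=|Y+NY|^2,
\]
where $|\cdot|$ is the Euclidean norm. Since $N^2=0$, the metric $g_j$ has the Euclidean volume density, and the $g_j$-norm of a covector $\xi$ is $|\xi-\xi\circ N|$. Let $W\subset T$ be a circle and $Z$ a unit vector orthogonal to its Lie algebra. For $W$-horizontal $\xi$, the norm becomes
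\begin{equation}\label{eq.ball}
|\xi|_{g_j}=\bigl|\,\xi-\xi(Z^\#)\,\langle j(Z)x,dx\rangle\,\bigr|.
\end{equation}

Now suppose that $j$ and $j'$ are \emph{isospectral}, meaning that for each $Z$ there is $Q_Z\in O(m)$ with $j'(Z)=Q_Zj(Z)Q_Z^{-1}$. Set $F_W(x,z)=(Q_Zx,z)$. This Euclidean isometry commutes with $T$ and pulls $\langle j'(Z)x,dx\rangle$ back to $\langle j(Z)x,dx\rangle$. Thus (i) holds, \eqref{eq.ball} gives \eqref{eq.cov}, and Proposition~\ref{prop.boundary} gives (ii). Hypothesis (iii) holds when $\rho=\rho'$ is any bounded Borel function of $|z_1|$ and $|z_2|$. For every such density, including sign-changing ones such as $|z_1|^2-|z_2|^2$, we conclude that
\[
\Stek_\alpha(B,g_j,\rho)=\Stek_\alpha(B,g_{j'},\rho)\qquad\text{for all }\alpha\in\R.
\]
For continuous families of such metrics that are not isometric, see \cite{Gor01}. For examples on balls of dimension as low as six, see \cite{Sch01b} and \cite[Section 4.2]{GHW}.

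\begin{thebibliography}{CGGS24}

\bibitem[AM12]{AM}
W.~Arendt and R.~Mazzeo, \emph{Friedlander's eigenvalue inequalities and the Dirichlet-to-Neumann semigroup}, Commun. Pure Appl. Anal. \textbf{11} (2012), 2201--2212.

\bibitem[CGGS24]{CGGS}
B.~Colbois, A.~Girouard, C.~Gordon, and D.~Sher, \emph{Some recent developments on the Steklov eigenvalue problem}, Rev. Mat. Complut. \textbf{37} (2024), 1--161; arXiv:2212.12528.

\bibitem[GHW18]{GHW}
C.~Gordon, P.~Herbrich, and D.~Webb, \emph{Robin and Steklov isospectral manifolds}, arXiv:1808.10741 (2018). Published as \emph{Steklov and Robin isospectral manifolds}, J. Spectr. Theory \textbf{11} (2021), 39--61.

\bibitem[Gor94]{Gor94}
C.~Gordon, \emph{Isospectral closed Riemannian manifolds which are not locally isometric. II}, Geometry of the spectrum (Seattle, WA, 1993), Contemp. Math., vol.~173, Amer. Math. Soc., 1994, pp.~121--131.

\bibitem[Gor01]{Gor01}
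C.~Gordon, \emph{Isospectral deformations of metrics on spheres}, Invent. Math. \textbf{145} (2001), 317--331.

\bibitem[Kob72]{Kob}
S.~Kobayashi, \emph{Transformation groups in differential geometry}, Springer, 1972.

\bibitem[Pal79]{Pal}
R.~Palais, \emph{The principle of symmetric criticality}, Comm. Math. Phys. \textbf{69} (1979), 19--30.

\bibitem[Pes94]{Pes}
H.~Pesce, \emph{Vari\'et\'es isospectrales et repr\'esentations de groupes}, Geometry of the spectrum (Seattle, WA, 1993), Contemp. Math., vol.~173, Amer. Math. Soc., 1994, pp.~231--240.

\bibitem[Sch01a]{Sch01a}
D.~Schueth, \emph{Isospectral manifolds with different local geometries}, J. Reine Angew. Math. \textbf{534} (2001), 41--94.

\bibitem[Sch01b]{Sch01b}
D.~Schueth, \emph{Isospectral metrics on five-dimensional spheres}, J. Differential Geom. \textbf{58} (2001), 87--111.

\bibitem[Sun85]{Sun}
T.~Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. (2) \textbf{121} (1985), 169--186.

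\end{thebibliography}

\end{document}
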